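\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GamL}{\Gamma\mathrm L}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wV}{\widetilde V}
\newcommand{\wL}{\widehat L}

\begin{document}

\title{Isomorphisms of cyclotomic quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclotomic orthomorphism $\theta$ of a finite field $\F$ defines a quasigroup by $x*y=x+\theta(y-x)$. We find all pairs $(\F,n)$ for which isomorphic quasigroups of index $n$ are always related by a map $x\mapsto\lambda\alpha(x)$, where $\lambda\in\F^*$ and $\alpha\in\aut(\F)$. For $|\F|\ne4$ this happens if and only if $\F$ has no maximal subfield $\K$ such that $|\F^*:\K^*|$ divides $n[\F:\K]$. In particular it happens when $|\F|>(2n-1)^2$, and this bound is sharp. The result extends a theorem of Dr\'apal and Wanless from index two to every index, and exposes an exception to that theorem at order $9$. The main step is to show that two primitive cyclic linear groups of the same order over a finite field are conjugate in the group that they generate.
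\end{abstract}

\maketitle

\section{Main results}\label{s:main}

Let $\F$ be a finite field of order $q=p^d$, where $p$ is any prime. Fix a divisor $n$ of $q-1$, let $H$ be the subgroup of index $n$ in $\F^*$, and let $\zeta$ generate $\F^*$. We regard $H$ as a group of linear maps, acting on $\F$ by multiplication.

An \emph{orthomorphism} of an abelian group is a permutation $\theta$ that fixes $0$ and for which $x\mapsto\theta(x)-x$ is also a permutation. It defines an idempotent quasigroup $Q_\theta$ with operation
\[
x*y=x+\theta(y-x).
\]
An orthomorphism of $\F$ is \emph{cyclotomic of index $n$} if it commutes with $H$. This means that there are \emph{multipliers} $a_i$, for $i\in\mathbb Z_n$, such that $\theta(x)=a_ix$ on $\zeta^iH$. We then also call $Q_\theta$ cyclotomic of index $n$. The index is not required to be the least possible. For background see \cite{Eva,FW,Wan}. Index two gives the quadratic quasigroups $Q_{a,b}$, where $(a,b)=(a_0,a_1)$.

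An additive bijection $\psi$ is an isomorphism $Q_\theta\to Q_\phi$ exactly when $\phi=\psi\theta\psi^{-1}$. Let $\GamL_1(\F)$ be the group of maps $x\mapsto\lambda\alpha(x)$ with $\lambda\in\F^*$ and $\alpha\in\aut(\F)$. Say that $Q_\theta$ and $Q_\phi$ are \emph{semilinearly isomorphic} if $\psi$ can be chosen in this group. In terms of the multipliers $a_i$ of $\theta$ and $b_i$ of $\phi$, this says that there are integers $j,k\ge0$ with
\begin{equation}\label{e:mult}
b_{p^ji+k}=a_i^{p^j}\quad\text{for all }i\in\mathbb Z_n.
\end{equation}

The main theorem of Dr\'apal and Wanless \cite[Theorem 1.1]{DW} states that \eqref{e:mult} characterises isomorphism when $n=2$. Their paper ends by asking for a treatment of other cyclotomic orthomorphisms. Allsop \cite{All} has since extended their work to isotopisms, again for $n=2$. We determine the exact range of validity of the criterion \eqref{e:mult}. Call $n$ \emph{admissible} for $\F$ if
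\[
|\F^*:\K^*|\ \text{ does not divide }\ n\,[\F:\K]\quad\text{for any maximal subfield $\K$ of $\F$.}
\]
Maximal subfields are understood to be proper, so every index is admissible for a prime field.

\begin{thm}\label{t:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] Two cyclotomic quasigroups of index $n$ over $\F$ are isomorphic if and only if their multipliers satisfy \eqref{e:mult} for some $j$ and $k$.
\item[(ii)] The index $n$ is admissible for $\F$, or $q=4$.
\end{enumerate}
\end{thm}

For a given index only finitely many fields are excluded.

\begin{cor}\label{c:bound}
Statement {\rm(i)} of Theorem~\ref{t:main} holds whenever $q>(2n-1)^2$. It fails whenever $q=(2n-1)^2$.
\end{cor}

\begin{proof}
Suppose that admissibility is violated by a subfield of order $s$, where $q=s^\ell$. Then $|H|\le\ell(s-1)\le2(\sqrt q-1)$, by Bernoulli's inequality. Thus $2n\ge\sqrt q+1$. If $q=(2n-1)^2$, then $q\ne4$, and the subfield $\K$ of order $2n-1$ has $|\F^*:\K^*|=2n$.
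\end{proof}

For example, the pairs $(n,q)$ with $n\le6$ for which the criterion fails are
\[
(2,9),\ (3,25),\ (4,9),\ (4,49),\ (5,16),\ (5,81),\ (6,25),\ (6,121).
\]
The first pair shows that \cite[Theorem 1.1]{DW} needs one exception, which can be checked by hand. Write $\F_9=\F_3(i)$ with $i^2=-1$. Let $\theta$ and $\phi$ have multipliers $(i,-i)$ and $(1+i,1-i)$, and let $\psi$ be additive with $\psi(1)=1$ and $\psi(i)=1+i$. Both $\psi\theta$ and $\phi\psi$ commute with negation, and both send $1$, $i$, $1+i$, $1-i$ to $1+i$, $-1$, $-i$, $1-i$, respectively. Hence $Q_{i,-i}\cong Q_{1+i,1-i}$. This reflects the exceptional automorphisms of the nearfield of order $9$. The proof of \cite[Theorem 4.8]{DW} assumes that a map normalising the stabiliser of $0$ in the automorphism group also normalises its subgroup of scalar multiplications. That fails here, as the stabiliser is a quaternion group.

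An irreducible linear group is \emph{primitive} if it does not permute the summands of any nontrivial direct sum decomposition. We shall see that $n$ is admissible if and only if $H$ is a primitive subgroup of $\GL_d(p)$. Most of our work goes into the next result.

\begin{thm}\label{t:conj}
Let $V$ be a finite dimensional space over a finite field. If $C$ and $C'$ are primitive cyclic subgroups of $\GL(V)$ of the same order, then they are conjugate in $\langle C,C'\rangle$.
\end{thm}

When some subgroup of $C$ of prime order is already irreducible, this follows from Sylow's theorem. Overgroups of such elements, and of Singer cycles, are described in \cite{GPPS} and \cite{Kan}. Theorem~\ref{t:conj} makes no assumption of that kind, which is what allows Theorem~\ref{t:main} to be an equivalence. Both proofs depend on the classification of finite simple groups.

Section~\ref{s:prim} shows that a primitive cyclic group has an irreducible subgroup with very restricted eigenvalues. This is used in Section~\ref{s:conj} to prove Theorem~\ref{t:conj}. The implication (ii)$\Rightarrow$(i) of Theorem~\ref{t:main} is deduced in Section~\ref{s:suff}. The converse is proved in Section~\ref{s:nec} by explicit constructions.

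\section{Primitive cyclic groups}\label{s:prim}

In this section and the next, $\K$ is a finite field of order $s$ and characteristic $p$, with algebraic closure $\Bbbk$. We let $V$ be a $\K$-space of dimension $m$ and put $\wV=V\otimes_\K\Bbbk$. For $N\le\GL(V)$, the span of $N$ in $\End(V)$ is denoted by $\K[N]$. If $C\le\GL(V)$ is cyclic and irreducible, then $\K[C]$ is a field of degree $m$ over $\K$ and is its own centraliser in $\End(V)$. In particular, $C$ is determined by its order and by $\K[C]$.

Call a cyclic group \emph{lean} if its order is the product of the members of a set $\Pi$ which consists of odd primes other than $p$ and possibly, when $p\equiv3\bmod4$, the number $8$. For $r\in\Pi$ we write $C_r$ for the subgroup of order $r$ in such a group $C$.

\begin{lem}\label{l:norm}
Let $C\le\GL(V)$ be lean and irreducible, and let $r\in\Pi$.
\begin{enumerate}
\item[(i)] If $C_r$ normalises a set of commuting diagonalisable endomorphisms of $\wV$, then it centralises that set.
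\item[(ii)] If $C$ normalises a connected semisimple algebraic group $\bX\le\GL(\wV)$ which is irreducible on $\wV$, then $C\le\Bbbk^*\bX$.
\item[(iii)] If $C$ normalises $N\le\GL(V)$, then $\K[N]$ is a simple algebra whose centre lies in $\K[C]$. If also $N$ is a $t$-group for a prime $t\nmid m$, then $N$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ generate $C_r$. Its eigenvalues are Galois conjugates of a primitive $r$th root of unity $\xi$. If $r$ is odd, they do not include $1$. If $r=8$, they lie in $\{\xi,\xi^p\}$, and $\xi^{p-1}$ has order $4$. In neither case does the spectrum of $z$ contain a coset of a nontrivial subgroup of $\Bbbk^*$.

In (i), $z$ permutes the simultaneous eigenspaces of the given set. A cycle of length $k>1$ has $k\mid r$, and contributes a coset of the group of $k$th roots of unity to the spectrum. So $z$ fixes every eigenspace, which proves (i).

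In (ii), the semisimple element $z$ normalises a maximal torus of $\bX$, by \cite[Theorem 7.5]{St68}. It centralises this torus by (i), and therefore induces an inner automorphism of $\bX$. Schur's lemma gives $z\in\Bbbk^*\bX$. This holds for each $r\in\Pi$.

In (iii), $\K[N]$ is semisimple by Clifford's theorem, so its centre is a product of finite fields. By (i) the centre commutes with $C$. Hence it is a subfield of $\K[C]$, and $\K[N]$ is a $k\times k$ matrix algebra over this subfield. Here $k$ divides $m$ and is the degree of an absolutely irreducible representation of $N$. If $N$ is a $t$-group, then $k$ is a power of $t$. Thus $t\nmid m$ forces $k=1$ and $N\le\K[C]^*$.
\end{proof}

The description of primitive cyclic groups is well known; see for instance \cite[Section 2]{DF}. We need it in the following form.

\begin{lem}\label{l:prim}
Let $\LL$ be a finite extension of $\K$, let $C\le\LL^*$, and let $C_0$ be the largest lean subgroup of $C$. The following are equivalent.
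\begin{enumerate}
\item[(i)] $C$ is primitive on the $\K$-space $\LL$.
\item[(ii)] $|C|$ does not divide $[\LL:\MM]\,|\MM^*|$ for any maximal subfield $\MM$ of $\LL$ containing $\K$.
\item[(iii)] $C_0$ is irreducible on the $\K$-space $\LL$.
\end{enumerate}
In particular, $n$ is admissible for $\F$ if and only if $H$ is primitive over $\F_p$.
\end{lem}

\begin{proof}
Let $C=\langle g\rangle$. If (ii) fails for $\MM$, and $\ell=[\LL:\MM]$, then $g^\ell\in\MM$. Either $g\in\MM$ and $C$ is reducible, or $C$ permutes the summands of $\LL=\MM\oplus g\MM\oplus\dots\oplus g^{\ell-1}\MM$. So (i) implies (ii).

Suppose that (iii) fails. Then $C_0$ lies in a maximal subfield $\MM\supseteq\K$. Put $u=|\MM|$ and $\ell=[\LL:\MM]$. Every prime divisor $t$ of $|C|$ divides $u-1$. Hence the $t$-parts of $u^\ell-1$ and $\ell(u-1)$ are equal, unless $t=\ell=2$ and $u\equiv3\bmod4$. In that case $p\equiv3\bmod4$ and $8\nmid|C_0|$, so the $2$-part of $|C|$ is at most $4$, which divides $\ell(u-1)$. Thus $|C|$ divides $\ell(u-1)$, and (ii) fails.

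Finally, assume (iii). If $C$ permutes the summands of a direct sum decomposition, then $C_0$ centralises the associated projections, by Lemma~\ref{l:norm}(i). The decomposition is therefore trivial.
\end{proof}

\section{Conjugacy in linear groups}\label{s:conj}

We begin with a lemma on root systems, which will be needed for groups of Lie type in characteristic $p$. Let $\Phi$ be an irreducible root system with Weyl group $W$. Let $\Omega$ be a finite $W$-invariant subset of the real span of $\Phi$, with $|\Omega|\ge2$. Call $c\in\aut(\Phi)$ \emph{$\Omega$-cyclic} if some power of $c$ preserves $\Omega$ and acts on it as a single cycle.

\begin{lem}\label{l:weyl}
Two $\Omega$-cyclic elements in the same coset of $W$ are conjugate under $W$. In types $F_4$, $E_6$, $E_7$ and $E_8$ there are no $\Omega$-cyclic elements.
\end{lem}

\begin{proof}
Let $c^e$ act on $\Omega$ as a single cycle. Then $0\notin\Omega$. Since $\Omega$ spans, $c^e$ has order $|\Omega|$. Also, $c$ fixes no nonzero vector. Indeed, if $cv=v$, then $(\mu,v)$ is constant for $\mu\in\Omega$, and the constant is zero because the sum of $\Omega$ is zero.

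In types $F_4$, $E_6$, $E_7$, $E_8$ the nonzero $W$-orbits have size at least $24$, $27$, $56$, $240$, while elements of $\aut(\Phi)$ have order at most $12$, $18$, $30$, $30$, respectively (see \cite{Car}). In type $G_2$ the element $c$ must have order $6$, and such elements form one class. In type $A_1$ we have $c=-1$. In type $D_4$ we have $\aut(\Phi)\cong W(F_4)$, and nonzero $W$-orbits have size $8$ or at least $24$. So $|\Omega|=8$ and $c$ has order $8$, which excludes the triality cosets.

In all remaining cases we may choose standard coordinates in $\mathbb R^k$ so that $W$ contains all coordinate permutations and $Wc$ consists of signed permutations. In type $A_{k-1}$, with $k\ge3$, the coordinates sum to zero, and all signs equal one sign determined by the coset. In types $B_k$ and $C_k$ we have $k\ge2$, and in type $D_k$ we have $k\ge4$. Let $\pi\in S_k$ be the permutation underlying $c$. If $\Phi=A_3$ and $|\Omega|=6$, then $c$ is the negative of a $3$-cycle, and such elements form one class. We exclude this case and show that $\pi$ is a $k$-cycle.

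Suppose that $\pi$ preserves a proper nonempty set $I$ of coordinates. Then $\sum_{i\in I}\mu_i^2$ is constant on $\Omega$. Applying transpositions shows that, after scaling, every vector of $\Omega$ has all coordinates equal to $\pm1$.

In types $B_k$ and $C_k$ this gives $|\Omega|=2^k$, and in type $D_k$ it gives $|\Omega|\in\{2^{k-1},2^k\}$. In each case $|\Omega|>2(k-1)$. But a signed permutation of $2$-power order whose underlying cycles are shorter than $k$ has order at most $2(k-1)$, a contradiction.

In type $A_{k-1}$, the number $k$ is even and $\Omega$ consists of all $\binom{k}{k/2}$ sign vectors with sum zero. Now $|\sum_{i\in I}\mu_i|$ is also constant on $\Omega$, which forces $|I|\in\{1,k-1\}$. So $\pi$ has cycle type $(k-1,1)$ and $\binom{k}{k/2}\le2(k-1)$. This gives $k=4$, the excluded case.

Thus $\pi$ is a $k$-cycle. In type $A_{k-1}$ this determines the class of $c$ in its coset. In the other types the product of the signs of $c$ is $-1$, since $c$ fixes no nonzero vector. Such elements form one class under $W(B_k)$. As they lie outside $W(D_k)$, they also form one class under $W(D_k)$.
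\end{proof}

We shall use the following facts about finite groups.
\begin{itemize}
\item[(F1)] (Shult; see \cite[(36.2)]{Asc}.) Let $x\in\GL(V)$ have odd prime order $r\ne p$, where $r$ is not a Fermat prime, and suppose that $x$ fixes no nonzero vector. If $t\notin\{p,r\}$ is prime, then $x$ centralises every $t$-subgroup of $\GL(V)$ that it normalises.
\item[(F2)] (Borel and Tits; see \cite[3.1.4]{GLS}.) Let $S$ be a simple group of Lie type in characteristic $t$, and let $S\le J\le\aut(S)$. If $Y$ is the centraliser in $J$ of a nontrivial $t$-subgroup of $S$, then $C_Y(O_t(Y))\le O_t(Y)$.
\item[(F3)] (\cite[2.5.1 and 4.9.1]{GLS}.) An automorphism of prime order at least $5$ of such a group $S$ is inner-diagonal or is conjugate in $\aut(S)$ to a standard field automorphism.
\end{itemize}

\begin{prop}\label{p:lean}
Two lean irreducible subgroups $C,C'\le\GL(V)$ of the same order are conjugate in $G=\langle C,C'\rangle$.
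\end{prop}

\begin{proof}
Choose a counterexample, over any finite field of characteristic $p$, with $m$ least and then with $|C|$ least. Clearly $m>1$. No $r\in\Pi$ divides $s-1$, for otherwise $C_r=C_r'$ would consist of scalars and could be removed from both groups. Note that
\begin{equation}\label{e:lcm}
m=\operatorname{lcm}\{\ord_r(s):r\in\Pi\}.
\end{equation}
Let $g$ generate $C$. The first four claims reduce the problem to almost simple groups.

\begin{claim}\label{cm:cent}
No nonscalar endomorphism commutes with both $C$ and a $G$-conjugate of $C'$. In particular, $C_r$ and $C'_r$ are not conjugate in $G$ for any $r\in\Pi$.
\end{claim}

Such an endomorphism would lie in $\K[C]$ and generate a proper extension field of $\K$. Both groups would be linear and irreducible over that field, contrary to the choice of $m$.

\begin{claim}\label{cm:pp}
The dimension $m$ is not a prime power.
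\end{claim}

Otherwise $m=\ord_r(s)$ for some $r\in\Pi$. If $r$ is odd, then the Sylow $r$-subgroups of $\GL_m(s)$ are cyclic. If $r=8$, then $m=2$ and $s\equiv3\bmod4$, so the Sylow $2$-subgroups are semidihedral. In both cases a Sylow subgroup has only one cyclic subgroup of order $r$. Sylow's theorem in $G$ now contradicts Claim~\ref{cm:cent}.

\begin{claim}\label{cm:normal}
Every normal subgroup $N$ of $G$ is scalar or absolutely irreducible.
\end{claim}

By Lemma~\ref{l:norm}(iii) and Claim~\ref{cm:cent}, the algebra $\K[N]$ is simple with centre $\K$. So $V=V_1\otimes V_2$ with $\K[N]=\End(V_1)$, and $G\le\GL(V_1)\otimes\GL(V_2)$ by the Skolem--Noether theorem. Suppose that both dimensions $m_i=\dim V_i$ exceed $1$, and write $g=g_1\otimes g_2$. Each $g_i$ is irreducible. Comparing dimensions shows that $\K[g_1]\otimes\K[g_2]$ equals the field $\K[C]$, so $\gcd(m_1,m_2)=1$. Hence the two integers $(s^{m_i}-1)/(s-1)$ are coprime.

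The images of $C$ and $C'$ in $\operatorname{PGL}(V_i)$ have orders dividing $(s^{m_i}-1)/(s-1)$. For each $r\in\Pi$, therefore, $C_r$ and $C_r'$ lie in the same factor $\GL(V_i)$. Let $D$ and $D'$ be the products of those that lie in $\GL(V_1)$. These are lean groups of equal order, and are irreducible on $V_1$. By minimality they are conjugate in $\langle D,D'\rangle\le G$, contrary to Claim~\ref{cm:cent}.

\begin{claim}\label{cm:simple}
The group $G$ has an absolutely irreducible quasisimple normal subgroup $L$.
\end{claim}

By Claims~\ref{cm:pp} and~\ref{cm:normal}, the Fitting subgroup of $G$ is scalar. The generalised Fitting subgroup contains its centraliser, so $G$ has components $L_1,\dots,L_k$ with $k\ge1$. Their product is absolutely irreducible. Hence $\wV=U_1\otimes\dots\otimes U_k$, where $L_i$ spans $\End(U_i)$. The group $G$ normalises $\operatorname{SL}(U_1)\otimes\dots\otimes\operatorname{SL}(U_k)$. By Lemma~\ref{l:norm}(ii), both $C$ and $C'$ preserve each tensor factor. So each $L_i$ is normal, and Claim~\ref{cm:normal} applies to it.

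\medskip

Let $Z$ be the group of scalars in $G$, and use bars for images modulo $Z$. Then $\overline G$ is almost simple with socle $S=\overline L$. An odd prime $r\in\Pi$ does not divide $|Z|$, so each $r$-subgroup of $\overline G$ lifts to a unique, isomorphic, $r$-subgroup of $G$. By Claim~\ref{cm:cent},
\begin{equation}\label{e:nonconj}
\text{$\overline{C_r}$ and $\overline{C'_r}$ are not conjugate in $\overline G$, for each odd $r\in\Pi$.}
\end{equation}

Since $m$ has an odd prime divisor, \eqref{e:lcm} shows that $\Pi$ contains an odd prime which is not a Fermat prime. From now on $r$ is the largest such prime. Then $r\ge7$, and $r\nmid m$ by \eqref{e:lcm}. Let $x$ and $x'$ generate $\overline{C_r}$ and $\overline{C_r'}$. Lifting subgroups to $G$ and applying Lemma~\ref{l:norm} and (F1), we obtain the following.
\begin{itemize}
\item[(a)] Every $r$-subgroup of $\overline G$ normalised by $\overline C$ is cyclic.
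\item[(b)] The element $x$ centralises every abelian $r$-subgroup of $\overline G$ that it normalises.
\item[(c)] For a prime $t\notin\{p,r\}$, it centralises every $t$-subgroup of $\overline G$ that it normalises.
\end{itemize}
The same statements hold for $C'$ and $x'$.

\begin{claim}\label{cm:alt}
The group $S$ is not alternating, sporadic or the Tits group.
\end{claim}

If $S=A_k$, then $k\ge7$ and $\overline G\le S_k$. The $r$-cycles of $x$ generate an elementary abelian subgroup of $S$ normalised by $\overline C$. By (a), $x$ is a single $r$-cycle, and similarly so is $x'$. Subgroups generated by $r$-cycles are conjugate in $A_k$, contrary to \eqref{e:nonconj}.

In the other cases $|\overline G:S|\le2$. By \eqref{e:nonconj}, the square of every odd member of $\Pi$ divides $|S|$. As $r\ge7$, the group orders leave two possibilities. Either $S$ is one of $He$, $O'N$, $Co_1$, $Th$, $Fi_{24}'$, $B$ and $\Pi\subseteq\{3,5,7,8\}$, or $S$ is $J_4$ or the Monster and $\Pi\subseteq\{3,5,7,8,11,13\}$. By \eqref{e:lcm}, $m$ divides $12$ or $60$, respectively. But nontrivial projective representations of these groups have degree at least $24$ or $112$, respectively, in every characteristic \cite{Jan}.

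\medskip

So $S$ is of Lie type, in characteristic $t$, say. We regard $G_2(2)'$ as $\operatorname{PSU}_3(3)$ and ${}^2G_2(3)'$ as $\operatorname{PSL}_2(8)$.

\begin{claim}\label{cm:cross}
We have $t=p$.
\end{claim}

Suppose that $t\ne p$. A field automorphism of order $r$ normalises a Sylow $t$-subgroup of $S$ and acts nontrivially on its centre. By (b), (c) and (F3), both $x$ and $x'$ lie in the normal subgroup $J$ of $\overline G$ consisting of inner-diagonal automorphisms. Put $Y=C_J(x)$. This group is normalised by $\overline C$, so $O_r(Y)$ is cyclic by (a).

It is enough to show that $O_r(Y)$ is a Sylow subgroup of $Y$. For then let $P$ be a Sylow $r$-subgroup of $J$ containing $x$. Its centre lies in the cyclic group $O_r(Y)$, and so contains $x$. Thus $P\le Y$ and $P$ is cyclic, contrary to \eqref{e:nonconj}.

Suppose first that $r=t$. Then $x\in S$. The group $Y$ centralises the subgroup of order $r$ in the cyclic group $O_r(Y)$, so it induces an $r$-group of automorphisms on $O_r(Y)$. By (F2), $Y$ is an $r$-group, as required.

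Now let $r\ne t$. By (c) and (F2), $x$ centralises no nontrivial $t$-subgroup of $S$. Write the inner-diagonal group as $\bG^\sigma$, where $\bG$ is a simple algebraic group of adjoint type and $\sigma$ is a Steinberg endomorphism. The reductive group $\bT=C_\bG(x)^\circ$ has no nontrivial $\sigma$-fixed unipotent element, so it is a torus. Taking commutators with $x$ in the simply connected cover $\bG_{\rm sc}$ embeds $Y/(Y\cap\bT)$ in the group of elements of order dividing $r$ in $Z(\bG_{\rm sc})^\sigma$; see \cite[Chapter 14]{MT}. If $Y\le\bT$, then $Y$ is abelian and we are done.

Otherwise $|Y:Y\cap\bT|=r$, and $S$ is $\operatorname{PSL}_k(u)$ with $r\mid\gcd(k,u-1)$ or $\operatorname{PSU}_k(u)$ with $r\mid\gcd(k,u+1)$. The Sylow $r$-subgroups of $\GL_k(u)$, respectively $\operatorname{GU}_k(u)$, are then monomial. So $x$ normalises an elementary abelian $r$-subgroup of $S$ of rank $k-2\ge5$, represented by diagonal matrices. By (b) this subgroup lies in $Y$. Its intersection with $\bT$ is noncyclic and lies in $O_r(Y)$, a contradiction.

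\medskip

It remains to treat $t=p$. Now let $\bG$ be the simply connected simple algebraic group over $\Bbbk$ associated with $S$. Since $p\nmid|Z(L)|$, the group $L$ is a quotient of $\wL=\bG^\sigma$ for a Steinberg endomorphism $\sigma$ \cite[Section 6.1]{GLS}. Let $\tau$ be the standard $p$-power Frobenius map of $\bG$, except in types $B_2$ and $F_4$ with $p=2$ and type $G_2$ with $p=3$, where $\tau$ is the special isogeny whose square is that map. We may write $\sigma=\delta\tau^f$, where $\delta$ is a possibly trivial graph automorphism of the algebraic group $\bG$, commuting with $\tau$.

Call an irreducible representation of $\bG$ \emph{basic} if its highest weight is $p$-restricted and, in the three special cases, is supported on the short simple roots. Basic representations are defined over $\F_p$ and are permuted by graph automorphisms. Steinberg's theorem (\cite{St63}; see \cite[Section 2.8]{GLS}) says that each irreducible representation of $\wL$ over $\Bbbk$ is the restriction of $\bigotimes_{i=0}^{f-1}\pi_i\tau^i$ for a unique sequence of basic representations $\pi_i$. Apply this to $\wV$ and omit the trivial factors. We get
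\[
\wV=U_1\otimes\dots\otimes U_k,\qquad \rho=\rho_1\otimes\dots\otimes\rho_k,\qquad \rho(\wL)=L,
\]
where each $\rho_j\colon\bG\to\GL(U_j)$ has the form $\pi_i\tau^i$. Put $\bX=\rho_1(\bG)\otimes\dots\otimes\rho_k(\bG)$. Let $\gamma$ be the semilinear map $v\otimes\lambda\mapsto v\otimes\lambda^s$ of $\wV=V\otimes\Bbbk$. It commutes with $G$.

\begin{claim}\label{cm:env}
The group $G$ normalises $\bX$. Moreover, there are a permutation $j\mapsto j'$ and integers $e_j\ge0$ such that $\gamma$ is a scalar multiple of a tensor product of bijections $\gamma_j\colon U_j\to U_{j'}$, semilinear with respect to $\lambda\mapsto\lambda^s$, with
\begin{equation}\label{e:gamma}
\gamma_j\,\rho_j(y)=\rho_{j'}(\sigma^{e_j}y)\,\gamma_j\quad\text{for all }y\in\bG.
\end{equation}
\end{claim}

Let $\beta$ be a product of an inner automorphism of $\bG$, a graph automorphism and a nonnegative power of $\tau$. Suppose that $\rho\beta$ and $\rho$ have isomorphic restrictions to $\wL$. Since $\tau^f=\delta^{-1}\sigma$, each $\rho_j\beta$ is isomorphic to some $\pi\tau^i\sigma^{e_j}$ with $\pi$ basic and $0\le i<f$. Distinct $j$ give distinct $i$. As $\sigma$ is trivial on $\wL$, uniqueness in Steinberg's theorem provides a permutation $j\mapsto j'$ and linear bijections $\eta_j\colon U_j\to U_{j'}$ with
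\[
\eta_j\,\rho_j(\beta y)=\rho_{j'}(\sigma^{e_j}y)\,\eta_j\quad\text{for all }y\in\bG.
\]
Their tensor product $\eta$ normalises $\bX$, and $\eta\rho(\beta y)=\rho(y)\eta$ for $y\in\wL$.

Let $z\in G$. By the description of $\aut(S)$ in \cite[Section 2.5]{GLS}, there is such a $\beta$ with $z\rho(y)z^{-1}=\rho(\beta y)$ for $y\in\wL$. Then $\eta z$ centralises $L$ and is scalar. So $z$ normalises $\bX$.

Next let $\beta$ be the $s$-power Frobenius map. Raising coordinates to the $s$th power, in suitable bases, gives semilinear bijections $\kappa_j$ of $U_j$ with $\kappa_j\rho_j(y)=\rho_j(\beta y)\kappa_j$. Let $\kappa$ be their tensor product. The linear map $\kappa\gamma^{-1}$ intertwines $\rho$ and $\rho\beta$ on $\wL$, so the construction above applies, and $\eta\kappa\gamma^{-1}$ is scalar. Take $\gamma_j=\eta_j\kappa_j$.

\begin{claim}\label{cm:torus}
We have $g\in\Bbbk^*\rho(y)$, where $y$ lies in a $\sigma$-stable maximal torus $\bT$ of $\bG$ and $\sigma y\in yZ(\bG)$.
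\end{claim}

By Claim~\ref{cm:env} and Lemma~\ref{l:norm}(ii), $g$ is a scalar multiple of some $\rho_1(y_1)\otimes\dots\otimes\rho_k(y_k)$. Regard $S$ as a subgroup of $\bG/Z(\bG)$. Since $g$ normalises $L$, comparison of tensor factors shows that every $y_j$ normalises $S$ and induces the same automorphism as $g$. So does $\sigma y_1$, because $\sigma$ fixes $S$ pointwise. The centraliser of $S$ in $\bG/Z(\bG)$ is trivial, since $\wL$ is perfect and $\rho(\wL)$ is irreducible. Hence $y_1,\dots,y_k,\sigma y_1$ are congruent modulo $Z(\bG)$. Put $y=y_1$. As $g$ has $m$ distinct eigenvalues, $y$ is semisimple and $\rho(C_\bG(y))$ is abelian. So $\bT=C_\bG(y)^\circ$ is a maximal torus. It contains $y$ and is $\sigma$-stable.

\medskip

On the real span of the characters of $\bT$, the map $\mu\mapsto\mu\circ\sigma$ has the form $uc$, where $u>1$ is real and $c$ is an isometry of finite order. Except for Suzuki and Ree groups, $c$ is an automorphism of the root system. Let $\Omega$ be the set of weights of $\bT$ on $U_1$.

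\begin{claim}\label{cm:cycle}
There is an integer $e$ such that $u^e$ is a power of $s$ and $c^e$ acts on $\Omega$ as a single cycle.
\end{claim}

The element $g$ acts as a scalar on each tensor product of weight spaces of $U_1,\dots,U_k$. Its eigenvalues are distinct, so all these weight spaces are lines, and their tensor products are the eigenlines of $g$. The characteristic polynomial of $g$ is irreducible over $\K$. Hence $\gamma$ permutes the eigenlines in a single cycle.

By \eqref{e:gamma}, each $\gamma_j$ maps weight lines to weight lines. Renumber the other factors so that $(1\,2\,\dots\,b)$ is a cycle of $j\mapsto j'$, and put $\gamma^*=\gamma_b\cdots\gamma_1$. Take a weight line $E$ of $U_1$, and let $v$ be the length of its orbit under $\gamma^*$. The map $\gamma$ is transitive on the $|\Omega|^b$ tuples of weight lines of $U_1,\dots,U_b$, while $\gamma^{bv}$ fixes the tuple $(E,\gamma_1E,\dots,\gamma_{b-1}\cdots\gamma_1E)$. So $bv\ge|\Omega|^b\ge b|\Omega|$. Thus $\gamma^*$ permutes the weight lines of $U_1$ in a single cycle.

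Put $e=e_1+\dots+e_b$. If $\gamma^*$ sends the line of weight $\mu$ to that of weight $\mu'$, then \eqref{e:gamma} gives $u^ec^e\mu'=s^b\mu$. Comparing lengths around the cycle yields $u^e=s^b$, and the claim follows.

\medskip

We can now finish. If $S$ has type ${}^2B_2$ or ${}^2G_2$, then $Z(\bG)=1$. Claim~\ref{cm:torus}, applied to $C$ and $C'$, gives $x,x'\in S$. The Sylow $r$-subgroups of these groups are cyclic for $r\ge7$, contrary to \eqref{e:nonconj}. If $S$ has type ${}^2F_4$, then $u$ is an odd power of $\sqrt2$. So $e$ is even in Claim~\ref{cm:cycle}, and $c^e\in W(F_4)$, contrary to Lemma~\ref{l:weyl}.

In the other cases, let $\bT'$ and $c'$ be obtained from $C'$ in the same way as $\bT$ and $c$ were from $C$. Identify the character groups of $\bT$ and $\bT'$ by conjugation in $\bG$. This identifies their weights on $U_1$, and puts $c$ and $c'$ in the same coset of the Weyl group $W$. The two tori are conjugate under $\wL$ if and only if $c$ and $c'$ are conjugate under $W$ \cite[Proposition 25.1]{MT}. This is the case by Claim~\ref{cm:cycle} and Lemma~\ref{l:weyl}. Hence $C$ and an $L$-conjugate of $C'$ both lie in the abelian group $\Bbbk^*\rho(\bT)$. Both commute with $g$, contrary to Claim~\ref{cm:cent}.
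\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conj}]
By Lemma~\ref{l:prim}, the largest lean subgroups of $C$ and $C'$ are irreducible, so they span $\K[C]$ and $\K[C']$. By Proposition~\ref{p:lean}, an element of $\langle C,C'\rangle$ conjugates one of these subgroups to the other. It conjugates $\K[C]$ to $\K[C']$, and hence $C$ to $C'$.
\end{proof}

\section{Additive and semilinear isomorphisms}\label{s:suff}

This section proves that (ii) implies (i) in Theorem~\ref{t:main}. The passage from conjugacy of subgroups to a normal form for isomorphisms is the method of Babai \cite{Bab}. For prime order it is the classical argument of Bays and Lambossy. Allsop \cite{All} also begins by reducing to affine groups in his study of quadratic quasigroups.

We use one consequence of Li's classification \cite{Li}. A primitive permutation group of degree $q$ with a noncyclic regular abelian $p$-subgroup has a regular normal elementary abelian subgroup, or contains $A_q$, or lies in $\operatorname{Sym}(\Delta)\wr S_k$ in product action, with $|\Delta|^k=q$ and $k\ge2$.

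\begin{lem}\label{l:add}
If $n$ is admissible, then any two isomorphic cyclotomic quasigroups $Q_\theta$ and $Q_\phi$ of index $n$ are related by an additive isomorphism.
\end{lem}

\begin{proof}
Let $T$ be the group of translations of $\F$. Both automorphism groups contain $TH$. It suffices to find an isomorphism that normalises $T$, since composing it with a translation gives an additive one. If $d=1$, then $T$ is a Sylow subgroup of both automorphism groups, and Sylow's theorem provides such an isomorphism. If $q=4$, every permutation normalises $T$.

Let $d\ge2$ and $q>4$, and put $A=\aut(Q_\theta)$. By Lemma~\ref{l:prim}, $H$ is a primitive linear group. In particular it is irreducible, so $TH$ and $A$ are primitive permutation groups. An automorphism fixing $0$ and $1$ also fixes the third point $0*1$. So $A$ does not contain $A_q$.

Suppose that $A\le\operatorname{Sym}(\Delta)\wr S_k$ with $k\ge2$. Since $p^k$ divides $q$ but not $k!$, the group $T$ meets the base group nontrivially. By irreducibility it lies in the base group. Its projections $T_1,\dots,T_k$ are abelian and transitive on $\Delta$, hence regular. Comparing orders gives $T=T_1\times\dots\times T_k$. The factors are permuted by $H$, contrary to its primitivity.

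So $A$ has a regular normal elementary abelian subgroup $N$, which is its socle. The $p$-group $T$ centralises a nontrivial element of $N$, and $T$ is its own centraliser in $\operatorname{Sym}(\F)$. Thus $N\cap T\ne1$, and irreducibility gives $N=T$. Likewise $T$ is the socle of $\aut(Q_\phi)$. Hence every isomorphism normalises $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, {\rm(ii)$\Rightarrow$(i)}]
The only orthomorphisms of $\F_4$ are the multiplications by $\zeta$ and $\zeta^2$, and the Frobenius map interchanges them. So let $n$ be admissible and $Q_\theta\cong Q_\phi$. By Lemma~\ref{l:add}, $\phi=\psi\theta\psi^{-1}$ for some $\psi\in\GL_d(p)$. The primitive cyclic groups $H$ and $\psi^{-1}H\psi$ both commute with $\theta$. By Theorem~\ref{t:conj}, there is $\kappa\in\GL_d(p)$ which commutes with $\theta$ and satisfies $\kappa H\kappa^{-1}=\psi^{-1}H\psi$. Then $\psi\kappa$ conjugates $\theta$ to $\phi$ and normalises $H$. It therefore normalises the field $\F_p[H]=\F$, and so belongs to $\GamL_1(\F)$.
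\end{proof}

\section{Exceptional isomorphisms}\label{s:nec}

In this section $q\ne4$ and $n$ is not admissible. Thus $\F$ has a subfield $\K$ of order $s$, with $\ell=[\F:\K]$ prime, such that $|H|$ divides $\ell(s-1)$. An \emph{exceptional pair} is a pair of cyclotomic quasigroups of index $n$ that are isomorphic but not semilinearly isomorphic. We have to show that one exists.

\begin{lem}\label{l:red}
If $H\subseteq\K$, then there is an exceptional pair.
\end{lem}

\begin{proof}
There are $\ell(q-1)$ elements of $\GamL_1(\F)$ that are $\K$-linear. Since $q\ne4$, we have $|\GL_\ell(s)|\ge(q-1)(q-s)>\ell(q-1)$. Choose a $\K$-linear bijection $\psi\notin\GamL_1(\F)$. Put $\theta(x)=\zeta x$ and $\phi=\psi\theta\psi^{-1}$. Both are $\K$-linear orthomorphisms, so both commute with $H$. If $\omega\in\GamL_1(\F)$ conjugated $\theta$ to $\phi$, then $\omega^{-1}\psi$ would be $\F$-linear, contrary to the choice of $\psi$.
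\end{proof}

Assume now that $H\not\subseteq\K$. Then $|H|$ divides $\gcd(q-1,\ell(s-1))$ but not $s-1$. It follows that $\ell(s-1)$ divides $q-1$, and hence that $\ell\mid s-1$, by Fermat's theorem. An orthomorphism commuting with an overgroup of $H$ also commutes with $H$. So we may enlarge $H$ and assume that $|H|=\ell(s-1)$. Let $g$ generate $H$ and put $a=g^\ell$. Then $a$ generates $\K^*$, and $X^\ell-a$ is the minimal polynomial of $g$ over $\K$.

For an orthomorphism $\theta$ of a $\K$-space $V$, let $\Gamma(\theta)$ be the group of $\K$-semilinear bijections of $V$ that commute with $\theta$.

\begin{lem}\label{l:transfer}
Let $\dim V=\ell$. Suppose that $\Gamma(\theta)$ contains $\K$-linear maps $g_1,g_2$ with $g_1^\ell=g_2^\ell=a$, and that $\langle g_1\rangle$ and $\langle g_2\rangle$ are not conjugate in $\Gamma(\theta)$. Then there is an exceptional pair.
\end{lem}

\begin{proof}
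As $X^\ell-a$ is irreducible, there are $\K$-linear bijections $\psi_i\colon V\to\F$ with $\psi_ig_i\psi_i^{-1}=g$. The orthomorphisms $\theta_i=\psi_i\theta\psi_i^{-1}$ commute with $H$ and define isomorphic quasigroups. Suppose that $\omega\in\GamL_1(\F)$ conjugates $\theta_1$ to $\theta_2$. Since $\omega$ is $\K$-semilinear and normalises $H$, the map $\psi_2^{-1}\omega\psi_1$ lies in $\Gamma(\theta)$ and conjugates $\langle g_1\rangle$ to $\langle g_2\rangle$. This is a contradiction.
\end{proof}

\begin{lem}\label{l:odd}
If $\ell$ is odd, then there is an exceptional pair.
\end{lem}

\begin{proof}
Here $s\ge4$, so we may choose $b\in\K\setminus\{0,1,a\}$. Let $V$ have basis $e_i$, for $i\in\mathbb Z_\ell$. Define
\[
\theta(xe_i+ye_{i+1})=axe_i+bye_{i+1}\quad\text{for }x,y\in\K^*\text{ and }i\in\mathbb Z_\ell,
\]
and put $\theta(v)=av$ for all other $v$. On the vectors with any given support, both $\theta$ and $\theta-\mathrm{id}$ act as invertible diagonal maps. Hence $\theta$ is an orthomorphism. It commutes with the group $M$ of monomial matrices whose underlying permutation is a translation of $\mathbb Z_\ell$.

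We show that $\Gamma(\theta)=M$. Let $\omega\in\Gamma(\theta)$ have associated field automorphism $\alpha$. Then $\theta(\omega e_0)=\alpha(a)\omega e_0$. But $\theta(v)\in\K v$ only when $\theta(v)=av$. So $\alpha(a)=a$, and $\omega$ is linear. The planes spanned by pairs $v,\theta(v)$ are exactly the planes $\K e_i+\K e_{i+1}$. Hence $\omega$ permutes these planes and the lines $\K e_i$ in which they meet. Finally, the equation $\theta(\omega e_i+\omega e_{i+1})=a\omega e_i+b\omega e_{i+1}$ shows that $\omega e_i\in\K e_j$ implies $\omega e_{i+1}\in\K e_{j+1}$. So $\omega\in M$.

Choose $g_1,g_2\in M$ inducing $i\mapsto i+1$ and $i\mapsto i-1$, respectively, each with one nonzero entry equal to $a$ and the others equal to $1$. Then $g_1^\ell=g_2^\ell=a$. If $g_2$ were conjugate in $M$ to $g_1^j$, we would have $j\equiv-1\bmod\ell$ and $a^j=a$. The latter gives $j\equiv1\bmod\ell$, because $\ell\mid s-1$. This is impossible for odd $\ell$, so Lemma~\ref{l:transfer} applies.
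\end{proof}

The last construction uses the quadratic nearfield of order $s^2$ when $s\equiv3\bmod4$, as in \cite[Proposition 1.4]{DW}. When $s\equiv1\bmod4$ it uses an analogue with zero divisors.

\begin{lem}\label{l:two}
If $\ell=2$, then there is an exceptional pair.
\end{lem}

\begin{proof}
Here $s$ is odd. Let $V=\K[X]/(X^2+1)$, with conjugation $v\mapsto\bar v$ and norm $N(v)=v\bar v$. This algebra is a field if $s\equiv3\bmod4$, and is $\K\times\K$ otherwise. Let $U$ be its group of units, and let $U_0$ be the subgroup of index two formed by the units of square norm. The group $U/\K^*$ is cyclic of order $s+1$ or $s-1$, respectively. That order is divisible by $4$, so $U_0/\K^*$ has even order.

Choose $u$ with $N(u)=a$ and $u-1\in U$. In the field case any element of norm $a$ will do, and in $\K\times\K$ we take $u=(-1,-a)$. Note that $u\notin\K$, since $a$ is a nonsquare. Define
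\[
\theta(v)=\begin{cases}
uv&\text{if }v\in U_0,\\
\bar uv&\text{if }v\in U\setminus U_0,\\
av&\text{if }v\notin U.
\end{cases}
\]
Conjugate units lie in the same coset of $U_0$, so $\theta$ and $\theta-\mathrm{id}$ are permutations. Let $M$ consist of the maps $v\mapsto\lambda v$ with $\lambda\in U_0$ and the maps $v\mapsto\lambda\bar v$ with $\lambda\in U\setminus U_0$. Then $M$ is a subgroup of $\Gamma(\theta)$ and acts regularly on $U$.

The group $\Gamma(\theta)$ preserves $U=\{v:\theta(v)\notin\K v\}$. An element of $\Gamma(\theta)$ that fixes $1$ also fixes $\theta(1)=u$ and $\theta(u)=a$. It is therefore linear and fixes a basis. Hence $\Gamma(\theta)=M$.

Now $M/\K^*$ is dihedral, possibly a four-group, with rotation subgroup $U_0/\K^*$ of even order. So its reflections fall into two conjugacy classes. The square of a map $v\mapsto\lambda\bar v$ in $M$ is the nonsquare scalar $N(\lambda)$. After scaling, every reflection therefore has a representative with square $a$. Take such representatives $g_1,g_2$ from the two classes and apply Lemma~\ref{l:transfer}.
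\end{proof}

Lemmas~\ref{l:red}, \ref{l:odd} and~\ref{l:two} complete the proof of Theorem~\ref{t:main}.

\section{Concluding comments}

For an admissible index, isomorphism can be decided by trying the $nd$ pairs $(j,k)$ in \eqref{e:mult}. In particular, an isomorphism class contains at most $nd$ cyclotomic quasigroups of index $n$ over $\F$. Counts of orthomorphisms with a given quasigroup property thus give counts of isomorphism classes to within that factor.

Section~\ref{s:suff} uses little about quasigroups beyond the fact that their automorphism groups contain $TH$ and, for $q>4$, do not contain $A_q$. For admissible $n$, the same proof shows that any two isomorphic relational structures on $\F$ with these properties are related by an element of $\GamL_1(\F)$. This applies, for example, to Cayley graphs defined by unions of cosets of $H$, and to tuples of cyclotomic quasigroup operations.

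For inadmissible $n$ and $q\ne4$ we have shown that \eqref{e:mult} misses some isomorphisms, but we have not classified the exceptional pairs. The case $H=1$ of that question is the isomorphism problem for all idempotent quasigroups with a regular elementary abelian group of automorphisms.

\end{document}
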